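# Algorithms for Low-Rank Matrix Signing: Fixed-Parameter Tractability without Genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Low-Rank Matrix Signing (LRMS), we are given a nonnegative $m\times n$ matrix and an integer $r$, and we ask whether signs can be attached to the entries so that the rank becomes at most $r$. The problem is equivalent to computing the square root rank and to exact entrywise power matrix factorization. Gillis, Saha, Sicilia and Vandaele recently proved that it is polynomial-time solvable for every fixed $r$, and fixed-parameter tractable (FPT) on *generic* inputs. We determine its parameterized complexity on arbitrary inputs. Our results are the following.

1. LRMS is FPT in $r$: every instance can be solved with $2^{O(r^3)}\cdot mn$ arithmetic operations. The algorithm extends to all fields and to all entrywise polynomial maps.
2. LRMS is NP-complete on $0/1$ matrices, which answers a question of Gillis et al. Under standard assumptions, even this special case has no $2^{o(r^2)}(mn)^{O(1)}$-time algorithm and no polynomial kernel.
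3. If signs are replaced by complex phases, then the problem is still polynomial-time solvable for every fixed $r$, but it becomes W[1]-hard.

## 1 Introduction

Suppose that we are shown the absolute values of the entries of a real matrix, but none of the signs. How small can the rank of the matrix be? For a nonnegative matrix $M$, call a real matrix $X$ a *signing* of $M$ if $|X_{ij}|=M_{ij}$ for all $i,j$. The least rank of a signing is the *signless rank* $\operatorname{rank}_\pm(M)$ [10]. The problem Low-Rank Matrix Signing (LRMS) asks, given $M$ and a positive integer $r$, whether $\operatorname{rank}_\pm(M)\le r$.

This quantity is also known in other forms. The *square root rank* of a nonnegative matrix is the signless rank of its entrywise square root. It is an upper bound on the positive semidefinite (psd) rank, and it characterizes the polytopes with the smallest possible semidefinite lifts [7, 11]. In data analysis, LRMS is the exact version of *entrywise power matrix factorization*, where data are modelled as $|X_{ij}|^p$ for a low-rank matrix $X$ [9].

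Fawzi, Gouveia, Parrilo, Robinson and Thomas [7] proved that computing the square root rank is NP-hard. The best known algorithms are due to Gillis, Saha, Sicilia and Vandaele [9]. A signing of rank $r$ contains a nonsingular $r\times r$ submatrix, and their algorithm tries every position for this submatrix. Its running time is therefore a polynomial in $mn$ whose degree grows with $r$. For generic inputs any position will do, and they obtain the bound $2^{O(r^3)}\cdot mn$.

Genericity is a strong requirement here. It is used to ensure that all square submatrices of order at most $r$ of the unknown signing are nonsingular. This fails as soon as $M$ has a zero entry, and so it fails for the slack matrix of every polytope. This leaves the following question.

> **Is Low-Rank Matrix Signing fixed-parameter tractable in the rank, with no assumption on the input matrix?**

### 1.1 Our results and methods

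We answer this question affirmatively, and then examine how far the answer extends. Unless stated otherwise, the running times of our algorithms count arithmetic operations and comparisons.

#### 1.1.1 Arbitrary matrices

Our main result attains, on all inputs, the running time that was known for generic ones.

**Theorem 1.** *There is a deterministic algorithm that, given a nonnegative $m\times n$ matrix $M$ and a positive integer $r$, runs in time $2^{O(r^3)}\cdot mn$ and outputs either a signing of $M$ of rank at most $r$, or a submatrix $M'$ with $2^{O(r^3)}$ rows and columns such that $\operatorname{rank}_\pm(M')>r$.*

In particular, whether $\operatorname{rank}_\pm(M)\le r$ is determined by the submatrices of $M$ whose size is bounded in terms of $r$.

The proof uses only that the values allowed for an entry are the solutions of $t^2=M_{ij}^2$. We therefore give it in a more general setting. Let $\mathbb F$ be a field and let $\varphi\in\mathbb F[t]$. A matrix $X$ over $\mathbb F$ is a *$\varphi$-preimage* of a matrix $N$ if $\varphi(X_{ij})=N_{ij}$ for all $i,j$.

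**Theorem 2.** *Let $\varphi\in\mathbb F[t]$ have degree $q\ge2$, let $r\ge 1$, and put $D=\binom{r+q}{q}$. There is a deterministic algorithm that, given $N\in\mathbb F^{m\times n}$ and the sets $L_{ij}=\{t\in\mathbb F:\varphi(t)=N_{ij}\}$, runs in time $q^{O(rD)}\cdot mn$ and outputs either a $\varphi$-preimage of $N$ of rank at most $r$, or a submatrix of $N$ with $q^{O(rD)}$ rows and columns that has no such preimage.*

Theorem 1 is the case $\mathbb F=\mathbb R$, $\varphi(t)=t^2$ and $N_{ij}=M_{ij}^2$. Although square roots of rational numbers may be irrational, the algorithm can also be implemented on a Turing machine.

**Corollary 3.** *Given a nonnegative rational matrix of encoding length $L$, one can decide with $2^{O(r^3)}\cdot L^{O(1)}$ bit operations whether its square root rank is at most $r$. The same holds for the signless rank.*

**Remark.** A $d$-dimensional polytope has psd rank at least $d+1$, with equality if and only if its slack matrix has square root rank $d+1$ [11]. By Corollary 3, recognizing these polytopes from a rational slack matrix is FPT in $d$.

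We now outline the proof. Two ingredients come from [9]. First, a low-rank matrix is determined by the rows and columns through a maximal nonsingular submatrix $B$. Second, after squaring, the constraints become bilinear on a space of dimension $O(r^2)$.

Our new step is to find $B$ without enumerating its position. We start with an empty $B$, and we keep a few *reference* rows and columns whose signs along $B$ have been guessed. From these data we try to build a solution by one greedy pass. If the attempt fails, then it singles out one row and one column. We prove that in *every* solution consistent with our guesses, this row or column is a new independent reference, or else $B$ can be enlarged within the rows and columns already at hand. Hence the number of branches depends only on $r$. Independent references remain independent when $B$ grows, so no guess has to be repeated.

#### 1.1.2 Binary matrices and lower bounds

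Gillis et al. [9] proved that LRMS is NP-hard for matrices with entries in $\{0,1,2,5\}$, and asked whether it is NP-hard for $0/1$ matrices. We show that it is. The same reduction limits the possible improvements of Theorem 1.

**Theorem 4.** *The following hold for LRMS restricted to $0/1$ matrices with at most $2r$ columns.*

1. *The problem is NP-complete.*
2. *It has no polynomial compression parameterized by $r$, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.*
3. *It cannot be solved with $2^{o(r^2)}(mn)^{O(1)}$ bit operations, unless the Exponential Time Hypothesis (ETH) fails.*
4. *For infinitely many $r$, there is a no-instance in which every submatrix of signless rank greater than $r$ has $2^{\Omega(r)}$ rows.*

A $0/1$ matrix equals all of its entrywise powers. Thus Theorem 4 also applies to the square root rank and to exact entrywise power matrix factorization. For matrices with $O(r)$ columns, the exponent in the third statement is optimal, by the following simple bound.

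**Proposition 5.** *LRMS can be solved in time $2^{O(rn)}\cdot m$.*

#### 1.1.3 Complex phases

The *phaseless rank* $\operatorname{rank}_\theta(M)$ is the least rank of a *complex* matrix $X$ with $|X_{ij}|=M_{ij}$ for all $i,j$ [10]. For one natural question, phases are easier than signs. Deciding whether a square matrix has full phaseless rank reduces to linear programming [3, 10], while the same question for the signless rank is NP-hard [7]. When the rank is the parameter, the comparison is reversed.

**Theorem 6.** *Deciding whether $\operatorname{rank}_\theta(M)\le r$ is W[1]-hard parameterized by $r$. Assuming ETH, it cannot be done with $f(r)\cdot L^{o(r)}$ bit operations for any computable $f$, where $L$ is the encoding length of $M$. It can be done in time $f(r)\cdot(m+n)^{O(r^3)}$ for some computable $f$.*

In contrast, if the phases are restricted to the $q$-th roots of unity for a fixed $q$, then the problem is FPT, by Theorem 2 with $\varphi(t)=t^q$.

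### 1.2 Related Work

The study of matrices with prescribed moduli goes back to Camion and Hoffman [3]. Goucha and Gouveia [10] developed it into a theory of the phaseless rank, and connected it to amoebas of determinantal varieties. With $r$ part of the input, the phaseless rank problem appears as Problem A24 in the compendium on the existential theory of the reals [14]. To our knowledge, its parameterized complexity had not been determined. Models in which a nonlinear function is applied entrywise to a low-rank matrix were studied by Saul [13]; further references can be found in [9].

Other notions of rank are also polynomial-time decidable for every fixed value. Arora, Ge, Kannan and Moitra [1] proved this for the nonnegative rank, and Shitov [15] proved it for the psd rank. The algorithm in Theorem 6 follows their approach of reducing to a real sentence with few variables. For the nonnegative rank, ETH excludes an FPT algorithm [1].

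Finiteness statements similar to the one implied by Theorem 1 are known for Zariski closures of symmetric families of matrices [6]. They rest on Noetherianity, whereas our argument gives an explicit bound and finds the obstruction.

Our reductions contain an identity block that fixes a factorization, as in [7]. As in [9], they encode not-all-equal constraints.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$.

**Matrices.** For sets $I$ of rows and $J$ of columns, $X[I,J]$ is the corresponding submatrix of $X$. We abbreviate $X[\{i\},J]$ to $X[i,J]$, and likewise for columns. The matrix of moduli of the entries of $X$ is $|X|$. The $0\times0$ matrix is regarded as nonsingular. We use the following consequence of the Schur complement formula.

**Proposition 7.** *Let $B=X[P,Q]$ be nonsingular, and suppose that $X_{ij}\ne X[i,Q]\,B^{-1}X[P,j]$. Then $i\notin P$, $j\notin Q$, and $X[P\cup\{i\},Q\cup\{j\}]$ is nonsingular.*

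**Parameterized complexity.** We follow the terminology of [5]. A *polynomial compression* is a polynomial-time reduction to some language, whose output length is bounded by a polynomial in the parameter. Every polynomial kernel is a polynomial compression. ETH [12] implies that 3-SAT with $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

**Proposition 8** ([8]). *CNF-SAT parameterized by the number of variables has no polynomial compression, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.*

**Proposition 9** ([4, 5]). *Deciding whether a $\nu$-vertex graph has a clique of size $k$ is W[1]-hard parameterized by $k$. Assuming ETH, it cannot be done in time $f(k)\cdot\nu^{o(k)}$ for any computable $f$.*

**Real algebraic geometry.** The next two facts are needed only for Theorem 6.

**Proposition 10** ([2]). *Every first-order formula over the reals with integer coefficients can be effectively converted into an equivalent quantifier-free formula. An existential sentence with $t$ variables and $s$ polynomials of degree at most $\delta\ge 2$ can be decided with $s^{t+1}\delta^{O(t)}$ arithmetic operations.*

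## 3 Finding low-rank preimages

In this section we prove Theorem 2, Corollary 3 and Proposition 5. Fix an instance as in Theorem 2.

For $x\in\mathbb F^\rho$ with $0\le\rho\le r$, the *lift* $\hat x$ is the vector of the values at $x$ of all monomials of degree at most $q$. It has $\binom{\rho+q}{q}\le D$ coordinates. The nodes of our search tree are the following objects.

**Definition 11** (Frame). A *frame* consists of:

- a set $P$ of rows and a set $Q$ of columns with $|P|=|Q|\le r$, and a nonsingular matrix $B\in\mathbb F^{P\times Q}$;
- a set $I$ of rows, and row vectors $x_i\in\mathbb F^Q$ for $i\in I$ whose lifts are linearly independent;
- a set $J$ of columns, and column vectors $y_j\in\mathbb F^P$ for $j\in J$ whose lifts are linearly independent.

A matrix $X$ *agrees* with the frame if $X[P,Q]=B$, $X[i,Q]=x_i$ for all $i\in I$, and $X[P,j]=y_j$ for all $j\in J$.

No relation between $P$ and $I$, or between $Q$ and $J$, is required. Linear independence gives $|I|,|J|\le D$. For a given frame, put
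$$\mathcal U=\operatorname{span}\{\hat x_i:i\in I\},\qquad \mathcal V=\operatorname{span}\{\hat y_j:j\in J\}.$$
The polynomial $\varphi(xB^{-1}y)$ has degree at most $q$ in $x$ and at most $q$ in $y$. Hence there is a bilinear form $\beta$ such that
$$\varphi(xB^{-1}y)=\beta(\hat x,\hat y)\qquad\text{for all }x\in\mathbb F^Q,\ y\in\mathbb F^P.\tag{1}$$

**Definition 12** (Candidates and critical pairs). A *candidate* for a row $w$ is a vector $x\in\prod_{j\in Q}L_{wj}$ such that
$$\hat x\in\mathcal U\quad\text{and}\quad\beta(\hat x,\hat y_j)=N_{wj}\ \text{ for all }j\in J.$$
A *candidate* for a column $z$ is a vector $y\in\prod_{i\in P}L_{iz}$ such that
$$\hat y\in\mathcal V\quad\text{and}\quad\beta(\hat x_i,\hat y)=N_{iz}\ \text{ for all }i\in I.$$
The pair $(w,z)$ is *critical* if there are no candidates $x$ for $w$ and $y$ for $z$ with $\beta(\hat x,\hat y)=N_{wz}$.

A row or a column may have many candidates. The proof of the next lemma shows that it does not matter which one is chosen.

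**Lemma 13.** *Given a frame, one can find in time $q^rD^{O(1)}\cdot mn$ either a $\varphi$-preimage of $N$ of rank at most $r$, or a critical pair.*

*Proof.* Let $x,x'$ be candidates for $w$, and let $y,y'$ be candidates for $z$. The functional $\beta(\hat x-\hat x',\cdot)$ vanishes on every $\hat y_j$ with $j\in J$, and hence on $\hat y\in\mathcal V$. Similarly, $\beta(\cdot,\hat y-\hat y')$ vanishes on $\hat x'\in\mathcal U$. Therefore
$$\beta(\hat x,\hat y)=\beta(\hat x',\hat y)=\beta(\hat x',\hat y').\tag{2}$$

Since $|L_{ij}|\le q$, we can look for a candidate for each row and each column by trying at most $q^r$ vectors. Each trial takes time $D^{O(1)}$. If some row or column has no candidate, then every pair containing it is critical, and we return one such pair.

Otherwise, choose any candidate $\xi_w$ for each row $w$ and any candidate $\eta_z$ for each column $z$. Define $X_{wz}=\xi_wB^{-1}\eta_z$. This matrix has rank at most $|P|\le r$. If $\varphi(X_{wz})=N_{wz}$ for all $w,z$, then we return $X$. If the equation fails for some $(w,z)$, then by (1) and (2) it fails for every choice of candidates for $w$ and $z$. So $(w,z)$ is critical, and we return it. ∎

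We are now ready to describe the algorithm.

*Proof of Theorem 2.* We explore a rooted tree of frames. At the root, $P,Q,I,J$ are all empty. At each node we apply Lemma 13. If it returns a preimage, then we output the preimage and stop. Otherwise it returns a critical pair $(w,z)$, and the children of the node are all frames obtained by one of the following rules.

**Rule 1 (new row).** If $w\notin I$, choose $x\in\prod_{j\in Q}L_{wj}$ with $\hat x\notin\mathcal U$. Add $w$ to $I$ and set $x_w=x$.

**Rule 2 (new column).** If $z\notin J$, choose $y\in\prod_{i\in P}L_{iz}$ with $\hat y\notin\mathcal V$. Add $z$ to $J$ and set $y_z=y$.

**Rule 3 (larger rank).** If $|P|<r$, choose
$$a\in(I\cup\{w\})\setminus P\quad\text{and}\quad b\in(J\cup\{z\})\setminus Q.$$
Add $a$ to $P$ and $b$ to $Q$. Extend $B$ to a nonsingular matrix, taking each new entry from the set $L_{ij}$ of its position. Extend each $x_i$, $i\in I$, by an element of $L_{ib}$. Extend each $y_j$, $j\in J$, by an element of $L_{aj}$.

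Rules 1 and 2 clearly produce frames. So does Rule 3: the old lift of a vector consists of some of the coordinates of its new lift, so linear independence is preserved.

**Claim 14.** *The tree has $q^{O(rD)}$ nodes.*

*Proof.* A node has at most $c_1=2q^r$ children by Rules 1 and 2, and at most $c_2=(D+1)^2q^{2r+2D}$ children by Rule 3. Rules 1 and 2 increase $|I|+|J|$, which is at most $2D$. Rule 3 increases $|P|$, which is at most $r$. No rule decreases either quantity. Thus a path from the root has at most $2D$ steps of the first kind and at most $r$ steps of the second kind. There are fewer than $2^{2D+r+1}$ sequences of kinds, and each is followed by at most $c_1^{2D}c_2^{\,r}$ paths. The product of these bounds is $q^{O(rD)}$. ◁

Suppose that the whole tree is explored and no preimage is found. Let $R$ and $C$ be the sets of all rows and all columns that occur in the critical pairs returned at its nodes. The algorithm outputs $N[R,C]$. By Claim 14, this submatrix has $q^{O(rD)}$ rows and columns. Every index in a frame comes from the critical pair of an ancestor, so $P\cup I\subseteq R$ and $Q\cup J\subseteq C$ at every node.

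**Claim 15.** *Let $X\in\mathbb F^{R\times C}$ be a $\varphi$-preimage of $N[R,C]$ of rank at most $r$. If $X$ agrees with a node of the tree, then it agrees with a child of that node.*

*Proof.* Let $(w,z)$ be the critical pair of the node. Put $x=X[w,Q]$ and $y=X[P,z]$. Every entry of $X$ belongs to the set $L_{ij}$ of its position. We distinguish three cases.

**Case 1: $\hat x\notin\mathcal U$.** Then $w\notin I$, because otherwise $x=x_w$. Rule 1 with the vector $x$ gives a child with which $X$ agrees.

**Case 2: $\hat y\notin\mathcal V$.** In the same way, Rule 2 with the vector $y$ gives the required child.

**Case 3: $\hat x\in\mathcal U$ and $\hat y\in\mathcal V$.** Suppose first that
$$X_{ab}=X[a,Q]\,B^{-1}X[P,b]\qquad\text{for all }a\in I\cup\{w\},\ b\in J\cup\{z\}.\tag{3}$$
Apply $\varphi$ to these equations and use (1). The pairs $(w,j)$ with $j\in J$ show that $x$ is a candidate for $w$. The pairs $(i,z)$ with $i\in I$ show that $y$ is a candidate for $z$. The pair $(w,z)$ gives $\beta(\hat x,\hat y)=N_{wz}$. This is impossible, since $(w,z)$ is critical.

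Hence (3) fails for some $a$ and $b$. By Proposition 7, we have $a\notin P$ and $b\notin Q$, and the matrix $X[P\cup\{a\},Q\cup\{b\}]$ is nonsingular. As $X$ has rank at most $r$, it follows that $|P|<r$. Applying Rule 3 with $a$, $b$ and the corresponding entries of $X$ gives the required child. ◁

Every matrix agrees with the root. If $N[R,C]$ had a $\varphi$-preimage of rank at most $r$, then Claim 15 would give an infinite path in a finite tree. So the output is correct.

Processing a node, including the generation of its children, takes time $q^{O(D)}\cdot mn$. By Claim 14, the total time is $q^{O(rD)}\cdot mn$. ∎

For $q=2$ we have $D=O(r^2)$, and Theorem 1 follows. We next turn to the bit complexity.

*Proof of Corollary 3.* The signless rank of $M$ is the square root rank of its entrywise square, so it suffices to treat the square root rank of a rational matrix $N$. We run the algorithm with $\varphi(t)=t^2$, storing each number $\pm\sqrt{N_{ij}}$ as a sign and a position. The algorithm makes three kinds of tests:

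- whether $\det B=0$;
- whether at most $D+1$ given lifts are linearly dependent;
- whether $(x\operatorname{adj}(B)\,y)^2=(\det B)^2N_{ij}$, where $\operatorname{adj}(B)$ is the adjugate of $B$.

Expanding the determinants turns each test into $2^{O(D)}$ polynomial equations, each with $2^{O(D\log D)}$ terms of degree $O(D)$. A single test involves only $k=O(rD)=O(r^3)$ square roots.

Among the nonzero radicands in the test, greedily choose a maximal subfamily $a_1,\dots,a_h$ in which no nonempty subproduct is the square of a rational number. This takes $2^{O(k)}$ tests for perfect squares. By the standard description of multiquadratic fields, the $2^h$ numbers $\prod_{i\in S}\sqrt{a_i}$, $S\subseteq[h]$, are linearly independent over $\mathbb Q$. By maximality, every square root in the test is a rational multiple of one of these numbers, and we can compute the multiple. The same is then true of every term of every equation. An equation holds exactly when the $2^h$ collected rational coefficients vanish.

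Thus a test takes $2^{O(r^3)}L^{O(1)}$ bit operations, and there are $2^{O(r^3)}\cdot mn$ tests. ∎

When there are few columns, it is cheaper to guess entire rows.

*Proof of Proposition 5.* We maintain a linearly independent family of signed rows, which is initially empty. If every row of $M$ has a signing in the span of the family, then we accept. Otherwise, take a row $w$ that has none. If the family already has $r$ members, then we abandon the branch. If it has fewer, then we branch over the at most $2^n$ signings of $w$ and add the chosen one to the family.

Acceptance is clearly correct. Conversely, if $X$ is a signing of rank at most $r$, then the branch that always takes the row of $X$ is never abandoned. The tree has $2^{O(rn)}$ nodes, and each takes time $2^nn^{O(1)}\cdot m$. ∎

## 4 Lower bounds for binary matrices

All our reductions pass through one auxiliary problem. We define it over both $\mathbb R$ and $\mathbb C$, since Section 5 uses it as well.

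**Definition 16** (Modulus system). A *modulus system* consists of real matrices $A$ of size $m'\times p$ and $E$ of size $p'\times n'$, together with nonnegative matrices $Y_0$, $W_0$ and $T$ of sizes $p\times n'$, $m'\times p'$ and $m'\times n'$. It is *solvable over* $\mathbb K\in\{\mathbb R,\mathbb C\}$ if there are matrices $Y,W$ over $\mathbb K$ with
$$|Y|=Y_0,\qquad|W|=W_0,\qquad|AY+WE|=T.$$

In a modulus system, $A$ and $E$ are known exactly, including their signs. The next lemma enforces this knowledge using moduli alone.

**Lemma 17.** *Given a modulus system, put $r=p+p'+2$. One can construct in polynomial time a nonnegative matrix $M$ with $r+m'+p'$ rows and $r+n'+p$ columns such that, for $\mathbb K\in\{\mathbb R,\mathbb C\}$, the system is solvable over $\mathbb K$ if and only if some matrix $X$ over $\mathbb K$ of rank at most $r$ has $|X|=M$. If the five matrices of the system are $0/1$ matrices, then so is $M$.*

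*Proof.* Write $\mathbf 1$ for an all-ones block and $\mathrm{Id}$ for an identity block. We split the $r$ coordinates into four groups, in this order: a coordinate called $0$, then $p$ coordinates, then $p'$ coordinates, and a coordinate called $\infty$. Define
$$U(W)=\begin{pmatrix}\mathbf 1&A&W&0\\0&0&-\mathrm{Id}_{p'}&\mathbf 1\end{pmatrix},\qquad
V(Y)=\begin{pmatrix}0&\mathbf 1\\Y&-\mathrm{Id}_p\\E&0\\\mathbf 1&0\end{pmatrix}.$$
Their product is
$$U(W)V(Y)=\begin{pmatrix}AY+WE&\mathbf 1-A\\\mathbf 1-E&0\end{pmatrix}.$$
We set
$$Z=\begin{pmatrix}T&|\mathbf 1-A|\\|\mathbf 1-E|&0\end{pmatrix},\qquad
M=\begin{pmatrix}\mathrm{Id}_r&|V(Y_0)|\\|U(W_0)|&Z\end{pmatrix}.$$
The statements about the size and the entries of $M$ are immediate.

If $Y,W$ solve the system, then
$$X=\begin{pmatrix}\mathrm{Id}_r\\U(W)\end{pmatrix}\begin{pmatrix}\mathrm{Id}_r&V(Y)\end{pmatrix}$$
has rank $r$ and satisfies $|X|=M$.

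For the converse, let $X$ have rank at most $r$ and $|X|=M$. Call an element of $\mathbb K$ of modulus one a *unit*. After multiplying the first $r$ rows by units, the upper left block of $X$ is $\mathrm{Id}_r$. Let $U$ and $V$ be the lower left and upper right blocks. By Proposition 7, the lower right block is $UV$. Hence
$$|U|=|U(W_0)|,\qquad|V|=|V(Y_0)|,\qquad|UV|=Z.\tag{4}$$

Conditions (4) are preserved when a row of $U$ or a column of $V$ is multiplied by a unit. Using this, we make coordinate $0$ equal to $1$ in the first $m'$ rows of $U$ and in the last $p$ columns of $V$. We also make coordinate $\infty$ equal to $1$ in the remaining rows of $U$ and the remaining columns of $V$.

Conditions (4) are also preserved when a column of $U$ is multiplied by a unit and the matching row of $V$ is divided by it. We apply this to the $p+p'$ middle coordinates, so that the two diagonal blocks in $V$ and $U$ become $-\mathrm{Id}_p$ and $-\mathrm{Id}_{p'}$. These two blocks use disjoint sets of coordinates.

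Now $U$ and $V$ have the forms displayed above, with some matrices $A'$ and $E'$ in place of $A$ and $E$, and with $|Y|=Y_0$ and $|W|=W_0$. By (4),
$$|A'|=|A|\quad\text{and}\quad|\mathbf 1-A'|=|\mathbf 1-A|.$$
If $\alpha$ is real and $\alpha'\in\mathbb C$ satisfies $|\alpha'|=|\alpha|$ and $|1-\alpha'|=|1-\alpha|$, then $\operatorname{Re}\alpha'=\alpha$, and therefore $\alpha'=\alpha$. Thus $A'=A$, and likewise $E'=E$. The upper left block of $|UV|=Z$ now reads $|AY+WE|=T$. ∎

A hypergraph is *2-colorable* if its vertices can be colored with $\pm1$ so that no edge is monochromatic. We call it *$k$-partite* if its vertices are divided into $k$ parts and every edge has at most one vertex in each part. All edges are assumed to have at least two vertices. The following lemma stores the colors of $s^2$ vertices using only $O(s)$ dimensions.

**Lemma 18.** *Let $H$ be a $k$-partite hypergraph whose parts have size at most $s^2$, and put $r=3ks+k+2$. In time polynomial in $k$, $s$ and the size of $H$, one can construct a $0/1$ matrix $M_H$ with at most $2r$ columns such that $\operatorname{rank}_\pm(M_H)\le r$ if and only if $H$ is 2-colorable. Moreover, each edge $e$ has its own row in $M_H$, and deleting this row gives $M_{H-e}$.*

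*Proof.* After adding isolated vertices, we may identify the vertices with the triples $(\ell,b,a)\in[k]\times[s]\times[s]$, where $\ell$ is the part. We build a modulus system with $T=0$ and with the following index sets.

- The $m'$ rows are the edges of $H$.
- The $n'=ks+1$ columns are the pairs $(\ell,a)\in[k]\times[s]$ and one more column $\star$.
- The $p=ks$ inner indices of $AY$ are $f_{\ell b}$, for $\ell\in[k]$ and $b\in[s]$.
- The $p'=2ks+k$ inner indices of $WE$ are $g_{\ell a}$ and $h_{\ell a}$, for $\ell\in[k]$ and $a\in[s]$, and $u_1,\dots,u_k$.

The matrices have ones in the positions listed below, and zeros elsewhere.

- The matrix $Y_0$ has ones at $(f_{\ell b},(\ell,a))$ for all $\ell,b,a$.
- The matrix $E$ has ones at $(g_{\ell a},(\ell,a))$, $(h_{\ell a},(\ell,a))$ and $(h_{\ell a},\star)$ for all $\ell,a$, and at $(u_c,\star)$ for all $c$.
- For each vertex $(\ell,b,a)$ of an edge $e$, the matrix $A$ has a one at $(e,f_{\ell b})$. The matrix $W_0$ has ones at $(e,h_{\ell a})$ and at $(e,g_{\ell a'})$ for all $a'\ne a$.
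- For each edge $e$, the matrix $W_0$ also has ones at $(e,u_c)$ for $1\le c\le|e|-2$.

A signing $Y$ of $Y_0$ is the same thing as a coloring $\chi$, where $\chi(\ell,b,a)$ is the entry of $Y$ at $(f_{\ell b},(\ell,a))$. Fix $\chi$ and an edge $e$. We determine when row $e$ of $W_0$ has a signing that makes row $e$ of $AY+WE$ zero.

First consider a column $(\ell,a')$. If $e$ misses part $\ell$, then the equation is $0=0$. Otherwise, let $(\ell,b,a)$ be the vertex of $e$ in this part. The equation is
$$\chi(\ell,b,a')+W[e,g_{\ell a'}]+W[e,h_{\ell a'}]=0.$$
Exactly one of these two entries of $W$ is nonzero, and it occurs in no other equation of this type. So these equations can always be satisfied, and they force $W[e,h_{\ell a}]=-\chi(\ell,b,a)$ for every $(\ell,b,a)\in e$.

The equation of column $\star$ then becomes
$$\sum_{v\in e}\chi(v)=\sum_{c=1}^{|e|-2}W[e,u_c].$$
The right side can be any integer that has the parity of $|e|$ and absolute value at most $|e|-2$. So this equation can be satisfied if and only if $e$ is not monochromatic.

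The rows of $W_0$ are signed independently of each other. Hence the system is solvable over $\mathbb R$ if and only if $H$ is 2-colorable. Let $M_H$ be the matrix of Lemma 17. It is a $0/1$ matrix with $r+2ks+1\le2r$ columns. The last statement of the lemma follows from its construction. ∎

*Proof of Theorem 4.* We apply Lemma 18 to three families of hypergraphs.

*Statements 1 and 2.* The problem is in NP, since the rank of a given signing can be computed in polynomial time. Take a CNF formula with $\nu$ variables and no empty clause. Let the vertices of $H$ be the $2\nu$ literals and a vertex $\bot$. The edges are the pairs of complementary literals, and the clauses with $\bot$ added to each.

Declare a literal true when its color differs from that of $\bot$. Under this correspondence, $H$ is 2-colorable if and only if the formula is satisfiable. Place each vertex in its own part, so that $k=2\nu+1$ and $s=1$. Lemma 18 gives an equivalent instance of LRMS with $r=8\nu+6$. This proves statement 1, and statement 2 follows from Proposition 8.

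*Statement 3.* Take a 3-CNF formula with $\nu$ variables. By repeating literals, write each clause as a triple $(\lambda_1,\lambda_2,\lambda_3)$. For $i\in[3]$, part $i$ of $H$ contains a copy $\lambda^i$ of every literal $\lambda$. The fourth part is $\{\bot\}$. The edges are the pairs $\{\lambda^i,(\neg\lambda)^j\}$ with $i\ne j$, and the set $\{\lambda_1^1,\lambda_2^2,\lambda_3^3,\bot\}$ for each clause.

If $\{i,j,\ell\}=[3]$, then in a proper coloring both $\lambda^i$ and $\lambda^j$ differ from $(\neg\lambda)^\ell$. So the three copies of a literal share a color, and the copies of its negation have the other color. As before, $H$ is 2-colorable if and only if the formula is satisfiable. Lemma 18 with $k=4$ and $s=\lceil\sqrt{2\nu}\rceil$ gives $r=O(\sqrt\nu)$. An algorithm with running time $2^{o(r^2)}(mn)^{O(1)}$ would therefore solve 3-SAT in time $2^{o(\nu)}$.

*Statement 4.* For $t\ge2$, let the edges of $H$ be all $t$-subsets of a set of $2t-1$ vertices. Take $k=2t-1$ and $s=1$, so that $r=8t-2$. Every coloring has a color class of size at least $t$, so $H$ is not 2-colorable. For every edge $e$, the hypergraph $H-e$ is properly colored by giving $e$ one color and its complement the other. Hence every submatrix of $M_H$ of signless rank greater than $r$ contains the rows of all $\binom{2t-1}{t}\ge2^{t-1}$ edges. ∎

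## 5 The case of complex phases

We prove the two parts of Theorem 6 separately. In this section, $\mathrm i$ denotes the imaginary unit. The hardness comes from the fact that one free phase can express an inequality.

**Lemma 19.** *Consider finitely many constraints of the form*
$$\alpha\le|c_1z_1+\dots+c_pz_p|\le\gamma$$
*on complex unknowns $z_1,\dots,z_p$ of modulus one, where all coefficients are rational and $0\le\alpha\le\gamma$. One can construct in polynomial time a nonnegative rational matrix $M$ such that the constraints are satisfiable if and only if $\operatorname{rank}_\theta(M)\le p+3$.*

*Proof.* Form a modulus system with $n'=p'=1$, $Y_0=\mathbf 1$ and $E=(1)$. Each constraint contributes the row $(c_1,\dots,c_p)$ to $A$, the entry $(\gamma-\alpha)/2$ to $W_0$, and the entry $(\gamma+\alpha)/2$ to $T$. For $\sigma\in\mathbb C$, the circle of radius $(\gamma-\alpha)/2$ around $\sigma$ meets the circle of radius $(\gamma+\alpha)/2$ around $0$ if and only if $\alpha\le|\sigma|\le\gamma$. So the system is solvable over $\mathbb C$ exactly when the constraints are satisfiable, and Lemma 17 applies. ∎

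**Lemma 20.** *Given a graph $G$ on the vertex set $[\nu]$, $\nu\ge2$, and an integer $k\le\nu$, one can construct in polynomial time a nonnegative rational matrix $M$ such that $G$ has a clique of size $k$ if and only if $\operatorname{rank}_\theta(M)\le k+5$.*

*Proof.* For $v\in[\nu]$, define
$$\omega_v=\frac{4\nu+\mathrm iv}{4\nu-\mathrm iv},\qquad \pi_v=\omega_v^2.$$
The points $\pi_v$ lie on the unit circle and have rational real and imaginary parts. Their arguments $4\arctan(v/(4\nu))$ increase with $v$ and lie in $(0,1)$. The distances $|\pi_u-\pi_v|=2|\operatorname{Im}(\omega_u\overline{\omega_v})|$ are rational.

A nonzero sum of two complex numbers of modulus one determines the two numbers up to order. So the sums $\pi_u+\pi_v$ with $u\le v$ are pairwise distinct. Let $\varepsilon$ be the least $\ell_\infty$-distance between two of these sums, viewed as points of $\mathbb R^2$. Then $\varepsilon$ is rational and $0<\varepsilon\le4$.

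We apply Lemma 19 with the $k+2$ unknowns $\zeta_1,\zeta_2,z_1,\dots,z_k$. The first constraint is
$$|3\zeta_1+4\zeta_2|=5,$$
which is equivalent to $\zeta_2=\pm\mathrm i\zeta_1$. Constraints with real coefficients are invariant under a common rotation and under a common conjugation of the unknowns. So we may assume that $\zeta_1=1$ and $\zeta_2=\mathrm i$. In the constraints below, a constant $c+c'\mathrm i$ in an expression containing unknowns stands for $c\zeta_1+c'\zeta_2$.

1. For all $a\in[k]$: $\;|2z_a-\pi_1-\pi_\nu|\le|\pi_1-\pi_\nu|$.
2. For all $a\in[k]$ and $v\in[\nu-1]$: $\;|\pi_v-\pi_{v+1}|\le|2z_a-\pi_v-\pi_{v+1}|\le4$.
3. For all $a<b$ in $[k]$ and all equal or nonadjacent $u,v\in[\nu]$: $\;\varepsilon\le|z_a+z_b-\pi_u-\pi_v|\le4$.

The upper bounds of $4$ always hold.

**Claim 21.** *The constraints of types 1 and 2 hold if and only if every $z_a$ belongs to $\{\pi_1,\dots,\pi_\nu\}$.*

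*Proof.* Let $\pi,\pi'$ be distinct, non-antipodal points of the unit circle. Rotate them to $e^{\pm\mathrm i\theta}$ with $\cos\theta>0$. For $|z|=1$, we have
$$|2z-\pi-\pi'|^2-|\pi-\pi'|^2=8\cos\theta\,(\cos\theta-\operatorname{Re}z).$$
This is negative on the open shorter arc between $\pi$ and $\pi'$, zero at its endpoints, and positive elsewhere. Hence type 1 confines $z_a$ to the closed shorter arc from $\pi_1$ to $\pi_\nu$. Type 2 removes exactly the open arcs between consecutive points. ◁

Thus a solution of the constraints of types 1 and 2 is a choice of vertices $v_1,\dots,v_k$, with $z_a=\pi_{v_a}$. By the definition of $\varepsilon$, the constraint of type 3 for $a,b,u,v$ fails exactly when $\{v_a,v_b\}=\{u,v\}$. So all constraints hold if and only if $v_1,\dots,v_k$ are distinct and pairwise adjacent. There are polynomially many constraints, and their coefficients have $O(\log\nu)$ bits. ∎

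It remains to give the algorithm for fixed $r$. Let $N$ be the entrywise square of $M$. Then $\operatorname{rank}_\theta(M)\le r$ if and only if there are vectors $x_1,\dots,x_m,y_1,\dots,y_n\in\mathbb C^r$ with
$$N_{ij}=|x_i^*y_j|^2=\operatorname{tr}(x_ix_i^*\,y_jy_j^*)\qquad\text{for all }i,j.\tag{5}$$

**Lemma 22.** *We have $\operatorname{rank}_\theta(M)\le r$ if and only if there are sets $I\subseteq[m]$ and $J\subseteq[n]$ of size at most $r^2$ with $\operatorname{rank}N[I,J]=\operatorname{rank}N$, and vectors $x_i,y_j\in\mathbb C^r$ for $i\in I$, $j\in J$, such that:*

- *(a) $|x_i^*y_j|^2=N_{ij}$ for all $i\in I$ and $j\in J$;*
- *(b) for every row $w$, there is $x\in\mathbb C^r$ such that $xx^*$ lies in the real span of $\{x_ix_i^*:i\in I\}$ and $|x^*y_j|^2=N_{wj}$ for all $j\in J$;*
- *(c) for every column $z$, there is $y\in\mathbb C^r$ such that $|x_i^*y|^2=N_{iz}$ for all $i\in I$.*

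*Proof.* Suppose that (5) holds. The Hermitian $r\times r$ matrices form a real space of dimension $r^2$. Let $I$ and $J$ index bases of the real spans of the matrices $x_ix_i^*$ and $y_jy_j^*$, respectively. By bilinearity, $N=\Lambda\,N[I,J]\,\Gamma$ for some real matrices $\Lambda$ and $\Gamma$. This gives the rank condition, and (a)–(c) are immediate.

Conversely, choose a vector as in (b) for each row and a vector as in (c) for each column. Let $x$ and $y$ be the vectors chosen for $w$ and $z$. Write $xx^*=\sum_{i\in I}\lambda_ix_ix_i^*$. By (a) and (b), $N_{wj}=\sum_{i\in I}\lambda_iN_{ij}$ for all $j\in J$. By the rank condition, the columns in $J$ span all columns of $N$, so this identity holds for every column. Using (c), we obtain
$$|x^*y|^2=\sum_{i\in I}\lambda_i|x_i^*y|^2=\sum_{i\in I}\lambda_iN_{iz}=N_{wz}.$$
Hence the chosen vectors satisfy (5). ∎

*Proof of Theorem 6.* The two lower bounds follow from Lemma 20 and Proposition 9.

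For the algorithm, we try all $(m+n)^{O(r^2)}$ pairs $I,J$ and discard those that violate the rank condition of Lemma 22. For each remaining pair, the vectors $x_i$ and $y_j$ are described by at most $4r^3$ real variables. Condition (b) for one row is a first-order formula in these variables and in the entries of $N[w,J]$. The formula depends only on $r$, $|I|$ and $|J|$. The same holds for condition (c). By Proposition 10, we can eliminate the quantifiers from both formulas in time depending only on $r$.

We then substitute the entries of each row and column, and take the conjunction of the results with (a). This gives an existential sentence with at most $4r^3$ variables and at most $g(r)(m+n)$ polynomials of degree at most $g(r)$, for a computable function $g$. By Proposition 10, it can be decided in time $f(r)(m+n)^{O(r^3)}$. We accept if one of these sentences is true, which is correct by Lemma 22. ∎

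## 6 Concluding remarks and open questions

Theorem 1 shows that LRMS is FPT in the rank, and Theorem 4 rules out a polynomial kernel under the usual assumption. We have not determined the best dependence on $r$. Assuming ETH, it is $2^{\Theta(r^2)}$ for matrices with $O(r)$ columns, but in general our bounds on the exponent are $\Omega(r^2)$ and $O(r^3)$. The cubic term arises because each of $O(r^2)$ reference rows and columns carries up to $r$ guessed signs. Can most of these guesses be avoided?

A related question concerns obstructions. Let $h(r)$ be the least integer such that every matrix of signless rank greater than $r$ has a submatrix with at most $h(r)$ rows and columns whose signless rank is also greater than $r$. Theorem 1 gives $h(r)\le 2^{O(r^3)}$, and Theorem 4 gives $h(r)\ge 2^{\Omega(r)}$ for infinitely many $r$. What is the growth rate of $\log h(r)$?

Finally, the degree of the polynomial in our algorithm for the phaseless rank is $O(r^3)$, while ETH excludes only degree $o(r)$. It would be interesting to close this gap as well.
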